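# Regional proximality of every order for minimal actions of arbitrary semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blahodatna, Detmold, Glasscock and Le proved that the regionally proximal relation of a minimal action of a commutative semigroup is an equivalence relation. We prove this for the relation $\mathbf{RP}^{[d]}$ of every order $d$, for every minimal semigroup action with an invariant measure and for every minimal group action satisfying the Bronstein condition. We also prove that the nilpotent relation $\mathbf{NRP}^{[d]}$ is an equivalence relation for all minimal actions of all semigroups. These results answer the two numbered questions of those authors. Finally, we extend their syndetic characterization of regional proximality to all orders for commutative semigroups and, in order one, to all minimal actions with an invariant measure.

## 1. Introduction

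### Definitions

An *$S$-system* is a compact Hausdorff space $X$ on which a discrete semigroup $S$ acts by continuous maps. It is *minimal* if every orbit is dense. We adjoin an identity $1$ to $S$, acting trivially; Remark 11 shows that this is harmless. An *ICER* is an invariant closed equivalence relation. Measures are Radon probability measures.

For $d\ge1$ let $V=\{0,1\}^d$ and $V_*=V\setminus\{0\}$. A configuration in $X^V$ is written $(x,a)$, where $x$ is the entry at the vertex $0$ and $a\in X^{V_*}$. We write $x^V$ and $x_*$ for the constant configurations on $V$ and $V_*$. For $D\subseteq X$ put $\Delta_D=\{x^V:x\in D\}$.

The *facets* of $V$ are the *upper facets* $F_j=\{\epsilon:\epsilon_j=1\}$ and their complements, the *lower facets*. Let $[s]_F\in S^V$ equal $s$ on $F$ and $1$ elsewhere. We use two submonoids of $S^V$, acting coordinatewise on $X^V$:

- $\mathcal F=\mathcal F^{[d]}$, generated by the $[s]_F$ with $F$ an upper facet;
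- $\mathcal H=\mathcal H^{[d]}$, generated by the $[s]_F$ with $F$ any facet.

**Definition.** A pair $(x,y)$ belongs to $\mathbf{RP}^{[d]}(X)$ if there are $a\in X^{V_*}$ and nets $f_i\in\mathcal F^{[d]}$ and $x_i,y_i\in X$ such that
$$f_ix_i^V\to(x,a),\qquad f_iy_i^V\to(y,a).$$
It belongs to $\mathbf{NRP}^{[d]}(X)$ if, in dimension $d+1$,
$$(x,y_*)\in\overline{\mathcal H^{[d+1]}\Delta_X}.$$

For groups these are the definitions of Glasner, Gutman and Ye [GGY]. For commutative semigroups, $\mathbf{RP}^{[d]}$ is the relation in [BDGL, (7.1)]. For every semigroup, $\mathbf{RP}^{[1]}$ is the usual regionally proximal relation.

### Previous results

All systems in this summary are minimal.

*Order one.* The relation $\mathbf{RP}^{[1]}$ is an ICER, equal to the equicontinuous structure relation, in the following cases:

- abelian groups (Veech [V1]);
- group actions with the *Bronstein condition*, meaning that minimal points are dense in $X^2$ (Ellis and Veech; see [V2, Theorem 2.6.2]);
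- group actions with an invariant measure (McMahon [M2]);
- semigroup actions with an invariant measure (Dai [D, Theorem 1.4]).

Theorem A of [BDGL] gives a topological proof for commutative semigroups, and Theorem B there adds a characterization by syndetic sets.

*Higher order, abelian groups.* Host, Kra and Maass [HKM] proved that $\mathbf{RP}^{[d]}$ is an ICER for distal $\mathbb Z$-systems. Shao and Ye [SY] proved it for all actions of abelian groups.

*Higher order, general groups.* Glasner, Gutman and Ye [GGY] proved that $\mathbf{NRP}^{[d]}$ is always an ICER. This is a different relation: for a finite nonabelian simple group acting on itself, $\mathbf{RP}^{[d]}$ is trivial and $\mathbf{NRP}^{[d]}=X^2$. They write that they know little about $\mathbf{RP}^{[d]}$. Recently Álvarez [A] described $\mathbf{RP}^{[d]}$ algebraically for abelian groups. He left the Bronstein case of that description open, and his criterion for transitivity of $\mathbf{RP}^{[d]}$ for general groups is conditional on a conjecture.

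### New results

**Theorem A.** *Let $X$ be a minimal $S$-system and let $d\ge1$. Assume one of the following:*

- **(M)** *$S$ is any semigroup and $X$ has an invariant measure;*
- **(B)** *$S$ is a group and $X$ satisfies the Bronstein condition.*

*Then $\mathbf{RP}^{[d]}(X)$ is an ICER, and every factor map $\phi:X\to X'$ satisfies*
$$(\phi\times\phi)\mathbf{RP}^{[d]}(X)=\mathbf{RP}^{[d]}(X').$$
*Consequently $X/\mathbf{RP}^{[d]}(X)$ is the largest factor of $X$ on which $\mathbf{RP}^{[d]}$ is trivial.*

Condition (M) holds for all actions of amenable semigroups, in particular commutative ones. So Theorem A answers [BDGL, Question 7.1]. A system has trivial $\mathbf{RP}^{[1]}$ exactly when it is equicontinuous and $S$ acts by surjections [D, Lemma 2.3]. Hence the case $d=1$ contains the four order-one results listed above. To my knowledge, for $d\ge2$ Theorem A is new already for amenable groups.

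Some hypothesis is needed for every $d$, as a version of McMahon's example [M1] shows. Let $S$ be the group of orientation-preserving homeomorphisms of $\mathbb R/3\mathbb Z$ commuting with $x\mapsto x+1$. The pairs $(0,\frac34)$ and $(\frac34,\frac32)$ are proximal, so they lie in $\mathbf{RP}^{[d]}$ [GGY, Lemma A.5]. But $(0,\frac32)\notin\mathbf{RP}^{[d]}$, because the open condition $y\in(x+1,x+2)$ is invariant and keeps $x$ and $y$ apart.

The next theorem assumes only minimality. It answers [BDGL, Question 7.2].

**Theorem B.** *Let $S$ be any semigroup, $X$ a minimal $S$-system, and $d\ge1$.*

1. *$\mathbf{NRP}^{[d]}(X)$ is an ICER, and every factor map $X\to X'$ sends it onto $\mathbf{NRP}^{[d]}(X')$.*
2. *$(x,y)\in\mathbf{NRP}^{[d]}(X)$ if and only if $(x,y_*)\in\overline{\mathcal F^{[d+1]}(x,x_*)}$.*
3. *$\mathbf{RP}^{[d]}(X)\subseteq\mathbf{NRP}^{[d]}(X)$, with equality if $S$ is commutative.*
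4. *$S$ acts on $X/\mathbf{NRP}^{[d]}(X)$ by homeomorphisms. They generate a nilpotent group of class at most $d$, whose action has trivial $\mathbf{NRP}^{[d]}$.*

Our last theorem says that only one of the two points needs to be perturbed. A subset $N$ of a semigroup $L$ is *syndetic* if there is a finite $E\subseteq L$ with $Et\cap N\neq\varnothing$ for all $t\in L$.

**Theorem C.** *Let $X$ be a minimal $S$-system with an invariant measure. Then $(x,y)\in\mathbf{RP}^{[d]}(X)$ if and only if, for every open $U\ni y$ and every open $O\subseteq X^{V_*}$ meeting $\mathcal Fx_*$, the set*
$$N(U,O)=\{f\in\mathcal F:\ fx_*\in O\ \text{ and }\ fy'_*\in O\text{ for some }y'\in U\}$$
*is nonempty. If $d=1$ or $S$ is commutative, "nonempty" may be replaced by "syndetic in $\mathcal F$".*

Theorem B of [BDGL] is the case in which both $d=1$ and $S$ is commutative. Its extension to amenable semigroups was suggested there. We do not prove syndeticity when $d\ge2$ and $S$ is noncommutative.

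### Method

Section 2 shows that every sufficiently symmetric closed subsemigroup of $(\beta S)^V$ defines an ICER. Applying this to $\overline{\mathcal H^{[d+1]}}$ gives Theorem B(1). For Theorem A we use a smaller semigroup, consisting of limits of cubes along which open sets recur.

The use of a constant minimal idempotent in a cube semigroup comes from the Ellis–Glasner argument in [G, GGY]. Descriptions of $\mathbf{RP}^{[d]}$ by subgroups of the Ellis group appear, for abelian groups, in [AD, A].

## 2. Cube groups and cube semigroups

We use the following standard facts [HS, EEN].

The Stone–Čech compactification $\beta S$ is a semigroup in which $p\mapsto pq$ and $p\mapsto sp$ are continuous for $q\in\beta S$ and $s\in S$. For a finite set $I$, the closure in $(\beta S)^I$ of a subsemigroup of $S^I$ is a subsemigroup. Every nonempty closed subsemigroup contains an idempotent.

The semigroup $\beta S$ acts on every $S$-system, with $p\mapsto px$ continuous. This action commutes with factor maps and preserves closed invariant sets.

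Fix a minimal left ideal $M\subseteq\beta S$. Let $J$ be its set of idempotents, and fix $u\in J$. Then $pv=p$ for $p\in M$ and $v\in J$, and $G=u(\beta S)u$ is a group with identity $u$. If $X$ is minimal and $x\in X$, then $Mx=X$ and $vx=x$ for some $v\in J$. In particular, $G$ acts transitively on $uX$.

We write $\mathbf u$ for a constant tuple with value $u$.

**Lemma 1.** *If a closed subsemigroup $\mathcal T\subseteq(\beta S)^I$ contains $\mathbf u$, then $\mathbf u\mathcal T\mathbf u$ is a subgroup of $G^I$.*

*Proof.* It is a submonoid of $G^I$. Let $t\in\mathbf u\mathcal T\mathbf u$. The closed subsemigroup $\mathcal Tt$ contains an idempotent $qt$ with $q\in\mathcal T$. Its entries lie in $J$, so $(\mathbf uq\mathbf u)t=\mathbf u(qt)=\mathbf u$. ∎

For $w\in J$ we have
$$(1,w_*)=[w]_{F_1}\cdots[w]_{F_d}\in\overline{\mathcal F}.\tag{2.1}$$
So Lemma 1 applies to the restriction of $\overline{\mathcal F}$ to $V_*$. It follows that
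$$z_*\text{ is an }\mathcal F\text{-minimal point whenever }z\text{ is an }S\text{-minimal point.}\tag{2.2}$$
Indeed, choose $u$ with $uz=z$. For each $t$ in that restriction, $(\mathbf ut\mathbf u)^{-1}$ takes $tz_*$ back to $z_*$.

Let $\rho_j:V\to V$ flip the $j$th coordinate, and let $\sigma_j:V\to V$ set it equal to $1$. Call a set of configurations *stable* if it is closed under all the maps $c\mapsto c\circ\rho_j$ and $c\mapsto c\circ\sigma_j$. The monoid $\mathcal H$ contains the constants $s^V$ and is stable, as one checks on generators.

A *cube group* is a stable subgroup $T\le G^V$ containing all constants. It determines the subgroup
$$K=\{k\in G:(k,u_*)\in T\}.$$
Conjugation by constants shows that $K$ is normal in $G$. On any minimal system $X$ define
$$R_K(X)=\{(x,y):ux\in Kuy\}.$$
This is an equivalence relation.

**Lemma 2.** *If $(x,a),(y,a)\in T\Delta_X$, then $x\in Ky$.*

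*Proof.* We use the usual face-by-face reduction in Host–Kra groups. Fix $z\in uX$. Since $T$ contains the constants, $T\Delta_X=Tz^V$. Write $(x,a)=tz^V$ and $(y,a)=t'z^V$, and put $b=t'^{-1}t$. Then $b_\epsilon z=z$ for all $\epsilon\ne0$.

For $j=1,\dots,d$ in turn, replace $b$ by $b\,(b\circ\sigma_j)^{-1}\in T$. Since $\sigma_j$ never takes the value $0$, the element $b\circ\sigma_j$ fixes $z^V$. So the configuration $bz^V$ does not change.

After step $j$, we have $b_\epsilon=u$ whenever one of $\epsilon_1,\dots,\epsilon_j$ equals $1$. We therefore end with $(k,u_*)\in T$, where $kz=t_0'^{-1}t_0z$. Hence $x=t_0'kz=(t_0'kt_0'^{-1})y\in Ky$. ∎

**Lemma 3.** *If $\phi:X\to X'$ is a factor map of minimal systems, then $(\phi\times\phi)R_K(X)=R_K(X')$.*

*Proof.* The inclusion $\subseteq$ is clear. Suppose $ux'=kuy'$ with $k\in K$. Choose $y\in\phi^{-1}(y')$ and $v\in J$ with $vx'=x'$, and put $x=vky$. Then $\phi(x)=vux'=x'$ and $ux=kuy$. ∎

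A *cube semigroup* is a closed stable subsemigroup $\mathcal T\subseteq(\beta S)^V$ that contains all constants and all $[v]_F$, with $v\in J$ and $F$ a facet. By Lemma 1, $T=\mathbf u\mathcal T\mathbf u$ is then a cube group. Let $K$ be its associated normal subgroup.

**Proposition 4.** *Let $\mathcal T$ be a cube semigroup, $X$ a minimal system, and $C=\mathcal T\Delta_X$. The following are equivalent:*

1. *$(x,y)\in R_K(X)$;*
2. *$(x,y_*)\in C$;*
3. *$(x,a),(y,a)\in C$ for some $a\in X^{V_*}$.*

*Moreover, $R_K(X)$ is an ICER. On $X/R_K(X)$ the group $K$, including $u$, acts trivially, and every element of $\beta S$ acts bijectively.*

*Proof.* (1)⇒(2). Let $ux=kuy$ with $k\in K$. Choose $v,w\in J$ with $vx=x$ and $wy=y$. By the product formula in (2.1), $(v,w_*)=(1,w_*)v^V\in\mathcal T$. Hence $C$ contains
$$(v,w_*)(k,u_*)y^V=(x,y_*).$$

(2)⇒(3). Take $a=y_*$.

(3)⇒(1). For $z\in uX$ we have $C=\mathcal Tz^V$, because $\mathcal T$ contains the constants. Thus $\mathbf uC=T\Delta_X$. Apply Lemma 2 to $\mathbf u(x,a)$ and $\mathbf u(y,a)$.

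The set $C=\mathcal Tz^V$ is compact and invariant under constants. By (2), $R_K(X)$ is closed and invariant. Since $(kx,x)\in R_K(X)$ for all $k\in K$, the group $K$ acts trivially on the quotient. Each $p\in\beta S$ therefore acts there as the group element $upu$, and so bijectively. ∎

## 3. Proof of Theorem B

In this section $n=d+1$ and $V=\{0,1\}^n$. We take $\mathcal T=\overline{\mathcal H^{[n]}}$, with the associated groups $T$ and $K$.

**Part 1.** The semigroup $\mathcal T$ is a cube semigroup, and $\mathcal T\Delta_X=\overline{\mathcal H^{[n]}\Delta_X}$ because the left side is compact. Proposition 4 gives $\mathbf{NRP}^{[d]}(X)=R_K(X)$ for every minimal $X$, and shows that it is an ICER. Lemma 3 gives the assertion about factors.

**Part 2.** The "if" direction is immediate. For the converse we eliminate lower facets one direction at a time, extending a device from the proof of [BDGL, Theorem 5.2].

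Let $\mathcal H_j$ be generated by $\mathcal F^{[n]}$ and the lower-facet generators in directions $1,\dots,j$. Put $T_j=\mathbf u\overline{\mathcal H_j}\mathbf u$. Each $T_j$ is a group by Lemma 1, applied on $V_*$ when $j=0$.

Fix $k\in K$. Let $\delta\in G^V$ equal $k$ at $(1,\dots,1)$ and $u$ elsewhere. By stability, $\delta\in T=T_n$. We claim that $\delta\in T_j$ implies $\delta\in T_{j-1}$.

Write configurations as pairs consisting of their restrictions to $\epsilon_j=0$ and $\epsilon_j=1$. Given $h=(h',h'')\in\mathcal H_j$, choose a word in the generators representing it. Deleting all letters in direction $j$ gives an element $(r,r)$. We obtain two elements of $\mathcal H_{j-1}$:

- deleting the lower letters in direction $j$ gives $(r,h'')$;
- deleting the upper letters in direction $j$, and then changing the lower ones to upper ones, gives $(r,h')$.

Write $\delta=(\delta',\delta'')=\mathbf ut\mathbf u$ with $t\in\overline{\mathcal H_j}$. Apply the construction along a net converging to $t$, pass to a subnet, and multiply the limits by $\mathbf u$ on both sides. This gives $(\bar r,\delta'),(\bar r,\delta'')\in T_{j-1}$ for some $\bar r$. Since $\delta'=\mathbf u$,
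$$\delta=(\bar r,\delta'')(\bar r,\delta')^{-1}\in T_{j-1}.$$
This proves the claim, so $\delta\in T_0$.

For each nonempty $I\subseteq\{1,\dots,n\}$ choose a surjection $\tau:\{1,\dots,n\}\to I$. Precomposition with $\epsilon\mapsto(\epsilon_{\tau(1)},\dots,\epsilon_{\tau(n)})$ preserves $\mathcal F^{[n]}$, and hence $T_0$. It sends $\delta$ to the element $\delta_I$ equal to $k$ on $\bigcap_{i\in I}F_i$ and to $u$ elsewhere. By inclusion–exclusion,
$$(u,k_*)=\prod_{I\ne\varnothing}\delta_I^{(-1)^{|I|+1}}\in T_0.$$
Together with (2.1), this gives $(1,k_*)\in\overline{\mathcal F^{[n]}}$.

Now let $(x,y)\in R_K(X)$. Choose $k\in K$ with $uy=kux$, and $w\in J$ with $wy=y$. Then $(1,w_*)(1,k_*)x^V=(x,y_*)$, as required.

**Part 3.** View an $n$-dimensional configuration as a pair of $d$-dimensional ones. For $f\in\mathcal F^{[d]}$ and $x',y'\in X$, the pair $(f(x',x'_*),f(y',y'_*))$ lies in $\mathcal T\Delta_X$. This is clear when $y'\in Sx'$, and follows in general by minimality.

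If $(x,y)\in\mathbf{RP}^{[d]}(X)$, it follows that $((x,a),(y,a))$ and $((y,a),(y,a))$ lie in $\mathcal T\Delta_X$ for some $a$. They agree away from the vertex $0$, so Proposition 4 gives $(x,y)\in\mathbf{NRP}^{[d]}(X)$.

If $S$ is commutative, each element of $\mathcal F^{[n]}$ has the form $(f,fs)$ with $f\in\mathcal F^{[d]}$ and $s\in S$. For $(x,y)\in\mathbf{NRP}^{[d]}(X)$, Part 2 gives nets with $f_i(x,x_*)\to(x,y_*)$ and $f_i(s_ix,(s_ix)_*)\to(y,y_*)$. Thus $(x,y)\in\mathbf{RP}^{[d]}(X)$.

**Part 4.** By Proposition 4, $S$ acts on $Y=X/R_K(X)$ by homeomorphisms. Every element of the group $\Gamma$ they generate acts as an element of $G/K$.

For $g_1,\dots,g_n\in G$, the iterated commutator of the elements $\mathbf u[g_j]_{F_j}\mathbf u\in T$ equals $[g_1,\dots,g_n]$ at the top vertex and $u$ elsewhere. By stability, $[g_1,\dots,g_n]\in K$. So $G/K$ and $\Gamma$ are nilpotent of class at most $d$.

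Finally, the $n$-dimensional cubes of the $\Gamma$-action lie in the closed set $\mathcal T\Delta_Y$. Its relation $\mathbf{NRP}^{[d]}$ is therefore contained in $R_K(Y)$, which is trivial. ∎

## 4. Recurrent cubes

From now on $V=\{0,1\}^d$. Let $X$ be minimal and let $D\subseteq X$ be nonempty. A *box* is a product $B=\prod_{\epsilon\in V}B_\epsilon$ of nonempty open sets. For $h\in\mathcal H$ put
$$W(h,B)=\bigcap_{\epsilon\in V}h_\epsilon^{-1}B_\epsilon=\{z:hz^V\in B\}.$$
Say that $h$ *hits $B$ from $D$* if this open set meets $D$. We omit "from $D$" when $D=X$. Directly from the definitions,
$$\text{if $g$ hits $W(h,B)^V$ from $D$, then $hg$ hits $B$ from $D$.}\tag{4.1}$$

Let $\mathfrak A(D)$ be the family of all sets
$$A(W_1,\dots,W_m)=\{h\in\mathcal H:h\text{ hits each }W_l^V\text{ from }D\},$$
where $W_1,\dots,W_m$ are open sets meeting $D$. These sets contain the identity, and the family is closed under finite intersections. Define
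$$\mathcal T(D)=\bigcap_{A\in\mathfrak A(D)}\overline A\subseteq(\beta S)^V,\qquad C(D)=\bigcap_{A\in\mathfrak A(D)}\overline{A\Delta_D}\subseteq X^V.$$

We identify $(X^2)^V$ with $X^V\times X^V$. Using $A(W)$ for neighbourhoods $W$ of $z$, we obtain
$$c\in C(D),\ z\in D\quad\Longrightarrow\quad(c,z^V)\in\overline{\mathcal H\Delta_{X^2}}.\tag{4.2}$$

**Lemma 5.**

1. *$\mathcal T(D)$ is a closed stable subsemigroup of $(\beta S)^V$.*
2. *Let $Z$ be an $S$-system and $z_0\in E\subseteq Z$. Suppose that every point of $E$ has the form $pz_0$ with $p^V\in\mathcal T(D)$. Then*
$$\bigcap_{A\in\mathfrak A(D)}\overline{A\Delta_E}=\mathcal T(D)\Delta_E.$$

*Proof.* Each $A\in\mathfrak A(D)$ is stable, so $\mathcal T(D)$ is stable. For $h\in A$, (4.1) gives $A'\in\mathfrak A(D)$ with $hA'\subseteq A$. Left multiplication by $h$ is continuous, so $h\mathcal T(D)\subseteq\overline A$. Continuity of right multiplication then gives
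$$\overline A\,\mathcal T(D)\subseteq\overline A.$$
This proves (1).

Under the hypothesis of (2), the same inclusion gives $\overline{A\Delta_E}=\overline Az_0^V$. The compact sets $\overline A$ are directed downwards. Hence the intersection of their images is $\mathcal T(D)z_0^V=\mathcal T(D)\Delta_E$. ∎

**Lemma 6.** *Suppose $h_i\in\mathcal H$ and $z_i\in uX$ are nets with $h_i\to t\in\overline{\mathcal H}$ and $h_iz_i^V\to c$. Put $q=(\mathbf ut\mathbf u)^{-1}$. Then $qc\in C(uX)$.*

*Proof.* By Lemma 1, $q\in\overline{\mathcal H}$. Also $qtw^V=w^V$ for every $w\in uX$.

Let $B$ be a box containing $qc$, and let $W_1,\dots,W_m$ be open sets containing points $w_l\in uX$. Choose $g\in\mathcal H$ so close to $q$ that $gc\in B$ and $g(tw_l^V)\in W_l^V$ for all $l$. Since $g$ acts continuously, for large $i$ we have $gh_iz_i^V\in B$ and $gh_iw_l^V\in W_l^V$ for all $l$. Thus $gh_i$ belongs to $A(W_1,\dots,W_m)$ and hits $B$ from $uX$. ∎

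## 5. Consequences of an invariant measure

**Lemma 7.** *Let $X$ be minimal with an invariant measure $\mu$. Then $\mu$ has full support and $S$ acts by surjections. For every idempotent $v\in\beta S$ and every nonempty open $W\subseteq X$,*
$$\{s:W\cap s^{-1}W\neq\varnothing\}\in v.$$

*Proof.* The support of $\mu$ is closed and invariant, so it is $X$. Each $sX$ is closed and has measure one, so it is also $X$.

The operators $\Theta_s\varphi=\varphi\circ s$ are isometries of $L^2(\mu)$. Their weak operator limits $\Theta_p=\lim_{s\to p}\Theta_s$ satisfy $\Theta_{pq}=\Theta_q\Theta_p$. Thus $\Theta_v$ is an idempotent contraction, hence an orthogonal projection. It fixes the constants, so
$$\lim_{s\to v}\mu(W\cap s^{-1}W)=\|\Theta_v1_W\|^2\ge\mu(W)^2>0.\qquad∎$$

The next lemma compensates for the absence of inverses in $S$. Its proof uses the construction of the Host–Kra cubic measures [HK].

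**Lemma 8.** *If an $S$-system $Z$ has an invariant measure $\mu$ of full support, then $\overline{\mathcal H\Delta_Z}=\overline{\mathcal F\Delta_Z}$.*

*Proof.* Put $\Sigma(Z)=\overline{\{(z,sz):z\in Z,\ s\in S\}}$. We first show that $\Sigma(Z)$ is invariant under the flip and under the diagonal action, and that it carries an invariant measure of full support.

Let $P$ be the orthogonal projection of real $L^2(\mu)$ onto the functions fixed by all $\Theta_s$. The Alaoglu–Birkhoff theorem [AB], valid for any semigroup of Hilbert space contractions, says that $P\Theta_s=P$ and that $P$ lies in the strongly closed convex hull of the $\Theta_s$.

Take the corresponding convex combinations of the graph measures $(\mathrm{id},s)_*\mu$. A weak-* cluster point is a measure $\nu$ on $Z^2$, supported in $\Sigma(Z)$, with
$$\int\varphi\otimes\psi\,d\nu=\langle\varphi,P\psi\rangle=\langle P\varphi,P\psi\rangle\qquad(\varphi,\psi\text{ continuous}).$$
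So $\nu$ is invariant under the flip and under every map $s\times t$ with $s,t\in S$.

Since $\int\varphi\otimes\varphi\,d\nu\ge(\int\varphi\,d\mu)^2$, the support of $\nu$ contains the diagonal. The support is invariant under each $1\times s$, so it equals $\Sigma(Z)$. This proves the first assertion.

We may therefore iterate the construction. The $L$-fold iterate $\Sigma^L(Z)$ is the closure of the set of *ordered cubes*
$$\big(s_L^{\omega_L}\cdots s_1^{\omega_1}z\big)_{\omega\in\{0,1\}^L}.\tag{5.1}$$
It is invariant under reflection in each coordinate of $\omega$. For the last coordinate this is flip invariance. Each earlier reflection is, by induction, an automorphism of the system $\Sigma^{L-1}(Z)$, and so induces one of $\Sigma^L(Z)$.

Now let $h=[s_L]_{E_L}\cdots[s_1]_{E_1}$, where $E_l=\{\epsilon:\epsilon_{j_l}=b_l\}$, and let $z\in Z$. Let $c$ be the cube (5.1). Put $\theta(\epsilon)=(\epsilon_{j_1},\dots,\epsilon_{j_L})$, and let $\rho$ flip the coordinates $l$ with $b_l=0$. Then
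$$hz^V=c\circ\rho\circ\theta.$$
The configuration $c\circ\rho$ is a limit of ordered cubes $c'$, and each $c'\circ\theta$ belongs to $\mathcal F\Delta_Z$. Hence $hz^V\in\overline{\mathcal F\Delta_Z}$. ∎

Under (M), Lemma 8 applies to $Z=X^m$ with the product measure. It gives:
$$\text{if some $h\in\mathcal H$ hits the boxes $B^1,\dots,B^m$, then so does some $f\in\mathcal F$.}\tag{5.2}$$

## 6. Proof of Theorem A

In each case we construct a cube group whose normal subgroup $K$ satisfies
$$R_K(X)\subseteq\mathbf{RP}^{[d]}(X),\tag{6.1}$$
$$\mathbf{RP}^{[d]}(X')\subseteq R_K(X')\quad\text{for every factor }\phi:X\to X'.\tag{6.2}$$
Then $\mathbf{RP}^{[d]}(X)=R_K(X)$ is an equivalence relation. By Lemma 3,
$$\mathbf{RP}^{[d]}(X')\subseteq R_K(X')=(\phi\times\phi)\mathbf{RP}^{[d]}(X)\subseteq\mathbf{RP}^{[d]}(X'),$$
which gives the assertions about factors. Closedness and invariance are checked in each case below.

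### Case (M)

Take $\mathcal T=\mathcal T(X)$ and $C=C(X)$. Since $S$ acts by surjections, every $s^V$ lies in every $A\in\mathfrak A(X)$. So $\mathcal T$ contains all constants. The element $[s]_F$ hits $W^V$ exactly when $W\cap s^{-1}W\ne\varnothing$. Hence $[v]_F\in\mathcal T$ for $v\in J$, by Lemma 7.

By Lemma 5, $\mathcal T$ is a cube semigroup and $C=\mathcal T\Delta_X$. By Proposition 4, $R_K(X)$ is an ICER. Let
$$\pi:X\to Y=X/R_K(X)$$
be the quotient map. On $Y$, the idempotent $u$ acts trivially and $S$ acts by homeomorphisms.

*Proof of (6.1).* If $(x,y)\in R_K(X)$, then $(x,y_*)\in C$. By (4.2) and Lemma 8,
$$\big((x,y_*),(y,y_*)\big)\in\overline{\mathcal H\Delta_{X^2}}=\overline{\mathcal F\Delta_{X^2}}.$$
So $(x,y)\in\mathbf{RP}^{[d]}(X)$. ∎

For (6.2) we must lift recurrence from $Y$ to $X$. The following lemma is a simultaneous analogue of the saturation theorems for cubes in [CS, A].

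**Lemma 9.** *For every nonempty open $O\subseteq X$, the set $O^\flat=\operatorname{int}\pi(O)$ is nonempty. Moreover, let $B^1,\dots,B^m$ be boxes in $X^V$. If some element of $\mathcal H$ hits all the boxes $\prod_\epsilon(B^l_\epsilon)^\flat$ in $Y^V$, then some element of $\mathcal H$ hits all the $B^l$.*

*Proof.* Choose a closed set $E\subseteq O$ with nonempty interior. By minimality, finitely many sets $s^{-1}E$ cover $X$. The corresponding closed sets $s^{-1}\pi(E)$ cover $Y$, so one of them has nonempty interior. As $s$ is a homeomorphism of $Y$, so does $\pi(E)$.

For the second assertion, the hypothesis gives an element hitting the $m$ boxes with sides $\pi^{-1}((B^l_\epsilon)^\flat)$. We replace these sides by the $B^l_\epsilon$ one at a time. It suffices to prove the following.

> Suppose $h$ hits boxes $E^1,\dots,E^m$, and $E^1_\eta\subseteq\pi^{-1}\pi(O)$ for a vertex $\eta$ and an open set $O$. Let $\widetilde E$ be $E^1$ with its side at $\eta$ replaced by $O$. Then some element of $\mathcal H$ hits $\widetilde E,E^2,\dots,E^m$.

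Choose $z$ with $hz^V\in E^1$. Since $h_\eta$ is surjective on $X$, there is $z'$ with $h_\eta z'\in O$ and $\pi(h_\eta z')=\pi(h_\eta z)$. Since $h_\eta$ is injective on $Y$, we have $(z',z)\in R_K(X)$.

Let $c$ equal $z'$ at $\eta$ and $z$ elsewhere. By Proposition 4 and stability, $c\in C$. Also $c$ lies in the box $h^{-1}\widetilde E$. By the definition of $C$, this box is hit by some
$$g\in A\big(W(h,E^2),\dots,W(h,E^m)\big).$$
Then $hg$ hits $\widetilde E$, and by (4.1) it hits $E^2,\dots,E^m$. ∎

Let $C(Y)$ be the set defined in Section 4 for the system $Y$, using the open subsets of $Y$. We claim that
$$C(Y)\subseteq\mathcal T\Delta_Y.\tag{6.3}$$

Let $c\in C(Y)$, let $B$ be a box containing $c$, and let $A=A(W_1,\dots,W_m)\in\mathfrak A(X)$. Some element of $\mathcal H$ hits $B$ and all the $(W_l^\flat)^V$. By Lemma 9, some element of $A$ hits $\prod_\epsilon\pi^{-1}B_\epsilon$, and hence hits $B$. So $c\in\overline{A\Delta_Y}$ for every $A\in\mathfrak A(X)$. Lemma 5(2) now gives (6.3).

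*Proof of (6.2).* The system $Y'=X'/R_K(X')$ is a factor of $Y$, and $R_K(Y')$ is trivial. Factor maps send $\mathbf{RP}^{[d]}$ into $\mathbf{RP}^{[d]}$. So it suffices to show that $\mathbf{RP}^{[d]}(Y')$ is trivial.

Suppose $f_ix_i^V\to(x,a)$ and $f_iy_i^V\to(y,a)$ in $(Y')^V$. Lift $x_i,y_i$ to $\tilde x_i,\tilde y_i\in Y=uY$. Pass to a subnet along which
$$f_i\to t,\qquad f_i\tilde x_i^V\to c,\qquad f_i\tilde y_i^V\to c'.$$
Put $q=(\mathbf ut\mathbf u)^{-1}$. By Lemma 6 for $Y$ and by (6.3), both $qc$ and $qc'$ lie in $\mathcal T\Delta_Y$.

Their images $q(x,a)$ and $q(y,a)$ lie in $\mathcal T\Delta_{Y'}$ and agree on $V_*$. Proposition 4 gives $(q_0x,q_0y)\in R_K(Y')$, so $q_0x=q_0y$. Since $q_0$ acts bijectively on $Y'$, we conclude that $x=y$. ∎

### Case (B)

Now $S$ is a group. The constants normalize $\mathcal F$ and generate $\mathcal H$ together with it. So every element of $\mathcal H$ has the form $fs^V$, and
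$$Q:=\overline{\mathcal F\Delta_{X^2}}=\overline{\mathcal H\Delta_{X^2}}.$$
This set is compact and $\overline{\mathcal H}$-invariant. In particular, $\mathbf{RP}^{[d]}(X)$ is closed and invariant.

Take $D=uX$ and $\mathcal T=\mathcal T(D)$. Then $g^V\in\mathcal T$ for each $g\in G$. Indeed, if $w_l\in W_l\cap D$ for $l=1,\dots,m$, every $s\in S$ close enough to $g$ sends each $g^{-1}w_l\in D$ into $W_l$. By Lemmas 1 and 5, $T=\mathbf u\mathcal T\mathbf u$ is a cube group and $C(D)=\mathcal T\Delta_D$. Let $K$ be its normal subgroup.

For $x_1\in D$, every minimal subset of $X^2$ contains a point $(x_1,z)$, and hence also $(x_1,uz)$. The Bronstein condition therefore gives
$$\overline{S(\{x_1\}\times D)}=X^2\qquad(x_1\in D).\tag{6.4}$$

*Proof of (6.1).* Let $(x,y)\in R_K(X)$ and put $x_1=ux$. By (6.4) there are nets $s_i\in S$ and $z_i\in D$ with
$$s_ix_1\to x,\qquad s_iz_i\to y,\qquad s_i\to p\in\beta S.$$
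The element $g=upu\in G$ fixes $x_1$. Put $x_2=g^{-1}uy$. Since $uy\in Kx_1$ and $K$ is normal, $x_2=kx_1$ for some $k\in K$.

We have $(u,k_*)=k^V(k^{-1},u_*)\in T$, so $(x_1,(x_2)_*)\in C(D)$. By (4.2),
$$\big((x_1,(x_2)_*),z_i^V\big)\in Q\quad\text{for every }i.$$
Applying $s_i^V$ and passing to the limit gives $\big((x,(px_2)_*),y^V\big)\in Q$. Now apply $(1,u_*)$. Since $upx_2=gx_2=uy$, we obtain
$$\big((x,(uy)_*),(y,(uy)_*)\big)\in Q.$$
So $(x,y)\in\mathbf{RP}^{[d]}(X)$. ∎

*Proof of (6.2).* Let $(x,y)\in\mathbf{RP}^{[d]}(X')$, with $a$ as in the definition. By (6.4) and compactness, there are nets $h_i\in\mathcal H$ and $z_i,z_i'\in D$ with
$$h_i\to t,\qquad h_iz_i^V\to c,\qquad h_i(z_i')^V\to c',$$
where $\phi$ sends $c$ to $(x,a)$ and $c'$ to $(y,a)$.

Put $q=(\mathbf ut\mathbf u)^{-1}$. By Lemma 6, $qc,qc'\in C(D)=\mathcal T\Delta_D$. Since $\mathbf uq=q$, they lie in $T\Delta_X$. Hence $q(x,a),q(y,a)\in T\Delta_{X'}$, and Lemma 2 gives $q_0x\in Kq_0y$. As $q_0\in G$ normalizes $K$, we get $ux\in Kuy$. ∎

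This completes the proof of Theorem A.

**Remark 10.** Under (M), Lemma 8 shows that $\overline{\mathcal F\Delta_{X^2}}$ is invariant under all reflections. So the exceptional vertex in the definition of $\mathbf{RP}^{[d]}$ may be placed anywhere. For $d=1$, placing it at the vertex $1$ gives the backward relation $\mathbf{RP}^-$ of [BDGL]. In this sense the forward and backward relations agree in every order.

## 7. Proof of Theorem C

Suppose all the sets $N(U,O)$ are nonempty. Letting $U$ shrink to $y$ and $O$ shrink to $x_*$ gives $(x,y)\in\mathbf{RP}^{[d]}(X)$.

Conversely, let $(x,y)\in\mathbf{RP}^{[d]}(X)$. Choose $u\in J$ with $ux=x$, and use $\mathcal T$ and $C$ from Case (M). By symmetry and Proposition 4, $(y,x_*)\in C$. Put $e=(1,u_*)$. Then
$$(y,x_*)\in eC\subseteq C.$$

**Nonemptiness.** For an ultrafilter $p\in\beta\mathcal F$ let $\hat p$ be its limit in $(\beta S)^V$. The map $p\mapsto\hat p$ is a continuous homomorphism. Define
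$$\Lambda(p)=\{c\in X^V:\{f:f\text{ hits }B\}\in p\text{ for every box }B\ni c\},$$
$$\mathcal R=\{p\in\beta\mathcal F:\Delta_X\subseteq\Lambda(p)\}.$$
For fixed $c$, the condition $c\in\Lambda(p)$ is closed in $p$. We need three further facts.

- **(a)** $\hat p\Lambda(q)\subseteq\Lambda(pq)$. Indeed, let $c\in\Lambda(q)$ and $\hat pc\in B$. For $p$-most $f$ we have $c\in f^{-1}B$. For each such $f$, the product $fg$ hits $B$ for $q$-most $g$.
- **(b)** $\Lambda(p)\subseteq\Lambda(pq)$ if $q\in\mathcal R$. This follows from (4.1).
- **(c)** Every $c\in C$ lies in $\Lambda(q)$ for some $q\in\mathcal R$. Indeed, by the definition of $C$ and (5.2), the sets that $q$ must contain have the finite intersection property.

By (b), $\mathcal R$ is a closed subsemigroup. Its image $\widehat{\mathcal R}$ is contained in $\mathcal T$.

By Lemma 7, the pushforward of $u$ under $s\mapsto[s]_{F_j}$ belongs to $\mathcal R$. The product of these $d$ ultrafilters is an element $r\in\mathcal R$ with $\hat r=e$. By Lemma 1, applied on $V_*$, the set $e\widehat{\mathcal R}e$ is a group with identity $e$. It permutes $eC$. By (a) and (b),
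$$\Lambda(p)\cap eC\subseteq\Lambda(rpr)\qquad(p\in\mathcal R).\tag{7.1}$$

We claim that every finite $E\subseteq eC$ is contained in $\Lambda(p)$ for some $p\in\mathcal R$. Suppose $p$ works for $E$, and let $c\in eC$. By (7.1) we may assume $\hat p\in e\widehat{\mathcal R}e$. By (c), choose $q\in\mathcal R$ with $\hat p^{-1}c\in\Lambda(q)$. Then (a) and (b) give $E\cup\{c\}\subseteq\Lambda(pq)$. The claim follows by induction.

By compactness and (7.1), there is $p\in\mathcal R$ with $eC\subseteq\Lambda(p)$ and $\hat p\in e\widehat{\mathcal R}e$. Choose $q\in\mathcal R$ with $\hat q=\hat p^{-1}$. Then
$$\widehat{qp}\,x^V=x^V,\qquad \Lambda(qp)\supseteq\hat q\,eC=eC\ni(y,x_*).$$
Hence $N(U,O)\in qp$ whenever $y\in U$ and $x_*\in O$. In particular, this set is nonempty.

For general $O$, choose $f_0\in\mathcal F$ with $f_0x_*\in O$. Then $N(U,O)$ contains the nonempty set $f_0N(U,f_0^{-1}O)$.

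**Syndeticity for commutative $S$.** Fix $f\in N(U,O)$. The set of $y'\in U$ with $fy'_*\in O$ is open and nonempty, so it contains a point $y'=sx$. The graph of $s$ is a minimal subsystem of $X^2$, so $(x,y')$ is a minimal point.

By (2.2), $(x_*,y'_*)$ is $\mathcal F$-minimal. Its orbit meets the open set $O\times O$, so it visits that set syndetically. Every such visit belongs to $N(U,O)$.

**Syndeticity for $d=1$.** Here $\mathcal F=S$. Fix $s\in N(U,O)$ and put $U'=U\cap s^{-1}O$, a nonempty open set. Let $L$ be any minimal left ideal of $\beta S$, and choose an idempotent $v\in L$ with $vx=x$.

By Lemma 7, $v$-most $t$ satisfy both $tx\in s^{-1}O$ and $U'\cap t^{-1}U'\ne\varnothing$. For these $t$ we have $st\in N(U,O)$. Thus $N(U,O)$ belongs to the ultrafilter $sv\in L$.

A subset of $S$ whose closure meets every minimal left ideal of $\beta S$ is syndetic [HS, Theorem 4.48]. This completes the proof. ∎

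**Remark 11.** In [BDGL] the parameters range over the original semigroup $S_0$, without an adjoined identity. Suppose $d=1$ or $S_0$ is commutative. The elements $[s_1]_{F_1}\cdots[s_d]_{F_d}$ with all $s_j\in S_0$ then form a two-sided ideal $I$ of $\mathcal F$.

If a finite set $E$ witnesses that $N$ is syndetic in $\mathcal F$, and $f_0\in I$, then $Ef_0$ witnesses that $N\cap I$ is syndetic in $I$. So, under (M), Theorem C shows that both conventions define the same relation $\mathbf{RP}^{[d]}$, and that the syndeticity statements hold in either convention.
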